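\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bsc}{\boldsymbol{c}}
\newcommand{\bsg}{\boldsymbol{g}}
\newcommand{\bso}{\boldsymbol{o}}
\newcommand{\bsp}{\boldsymbol{p}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsC}{\boldsymbol{C}}
\newcommand{\bsP}{\boldsymbol{P}}
\newcommand{\bsQ}{\boldsymbol{Q}}
\newcommand{\bsX}{\boldsymbol{X}}
\newcommand{\bsY}{\boldsymbol{Y}}
\newcommand{\bsPi}{\boldsymbol{\Pi}}
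\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\spc}{\operatorname{sc}}
\newcommand{\kzC}{\textsc{$(k,z)$-Clustering}}

\title{A Short Proof of the Space Lower Bound for Euclidean Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits are needed to answer every cost query of Euclidean \kzC\ on $n$ points in $\R^d$ within a factor $1\pm\eps$?
Zhu, Tian, Huang and Huang (SoCG 2024) gave a lower bound whose main term is $\Omega(kd\min\{1/\eps^2,\ d/\log d,\ n/k\})$.
Their proof uses partial colorings and the joint distribution of the principal angles between random subspaces.
This paper gives an elementary, self-contained proof of about two pages, which treats all $k\geq 2$ and $z\geq 1$ at once.
It also improves $d/\log d$ to $d$ and works on a grid that is smaller by a factor of $1/\eps$.
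The argument has two steps: datasets with a common sketch lie near a common low-dimensional subspace, and few vertices of a hypercube lie near such a subspace.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Center-based clustering is a standard way to summarize data.
In Euclidean \kzC, a dataset $\bsP$ in $\R^d$ is served by a set $\bsC\subseteq\R^d$ of $k$ centers at the price
\[
\cost_z(\bsP,\bsC):=\sum_{\bsp\in\bsP}\ \min_{\bsc\in\bsC}\|\bsp-\bsc\|^z .
\]
The exponents $z=1$ and $z=2$ give \textsc{$k$-Median} and \textsc{$k$-Means}.

For a large dataset, one would like to keep only enough information to estimate this price for every $\bsC$.
A coreset~\cite{HM04} does so with a few weighted points, each of which still has $d$ coordinates.
Zhu, Tian, Huang and Huang~\cite{ZTHH24} showed that for constant $k$, in high dimension, no data structure can use substantially fewer bits than a quantized coreset.
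Their bound has since served as the benchmark for streaming algorithms~\cite{WWXZ26}.

The proof in~\cite{ZTHH24} is long.
It combines Spencer's partial coloring method~\cite{Spencer85}, Kleitman's diameter theorem~\cite{Kleitman66}, and an integration of the density of principal angles by hypergeometric functions of matrix argument, following~\cite{AEK06}.
Three further arguments round the instance to the grid, pass to general $z$, and pass to general $k$.
We know of no later simplification.
Here we show that a different choice of query makes all of these steps unnecessary.

\subsection{Problem Definition and Our Results}
\label{sec:result}

We work in the model of~\cite{ZTHH24}.
Data points lie on the grid $[\Delta]^d=\{1,\ldots,\Delta\}^d$ and, as in the proofs there, may be repeated.
Centers are arbitrary points of $\R^d$.

\begin{definition}[Space complexity]
\label{def:space}
A sketching scheme with $s$ bits assigns a string in $\{0,1\}^s$, called the \emph{sketch}, to every dataset $\bsP$ of at most $n$ points in $[\Delta]^d$.
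Given only the sketch and any set $\bsC$ of $k$ centers, its decoder must return a value in $(1\pm\eps)\cdot\cost_z(\bsP,\bsC)$.
We write $\spc(n,\Delta,k,z,d,\eps)$ for the least $s$ for which such a scheme exists.
\end{definition}

\begin{theorem}[Space lower bounds]
\label{thm:main}
Fix a constant $\eps_0<1$. Let $0<\eps\leq\eps_0$ and $z\geq 1$.
\begin{itemize}
\item If $n\leq k$ and $n\leq\Delta^d$, then $\spc(n,\Delta,k,z,d,\eps)\geq n\log(\Delta^d/n)$.
\item If $n>k\geq 2$ and $\Delta\geq 8k^{1/d}\sqrt d$, then
\[
\spc(n,\Delta,k,z,d,\eps)\geq\Omega\left(k\log\frac{\Delta^d}{k}+kd\min\left\{\frac1{\eps^2},\,d,\,\frac nk\right\}+k\log\log\frac nk\right),
\]
where the hidden constant depends only on $\eps_0$.
\end{itemize}
If $\min\{n,k\}\leq\Delta^{(1-c)d}$ for a constant $c>0$, then the terms $n\log(\Delta^d/n)$ and $k\log(\Delta^d/k)$ are $\Omega(nd\log\Delta)$ and $\Omega(kd\log\Delta)$, respectively.
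\end{theorem}

Table~\ref{tab:compare} compares the main term with that of~\cite[Theorem~1.3]{ZTHH24}.
For constant $k$ and $z$, the upper bound in~\cite{ZTHH24} is $\tilde O(d/\eps^2)$.
Theorem~\ref{thm:main} matches it up to logarithmic factors as soon as $n,d=\Omega(1/\eps^2)$.

\begin{table}[ht]
\centering
\caption{The main term of the lower bound, for $n>k\geq2$.}
\label{tab:compare}
\smallskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & Number of bits & Grid size $\Delta$\\\hline
Zhu et al.~\cite{ZTHH24} & $\Omega(kd\min\{1/\eps^2,\ d/\log d,\ n/k\})$ & at least $40k^{1/d}\sqrt d/\eps$ in their proof\\\hline
Theorem~\ref{thm:main} & $\Omega(kd\min\{1/\eps^2,\ d,\ n/k\})$ & at least $8k^{1/d}\sqrt d$\\\hline
\end{tabular}
\end{table}

\noindent\textbf{Two implicit assumptions.}
The statement in~\cite{ZTHH24} has $nd\log\Delta$ and $kd\log\Delta$ with no side condition, and it allows every $\eps\in(0,1)$.
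Its proof tacitly uses both of the conditions that Theorem~\ref{thm:main} spells out.
The statement is false without them.

First, the proof uses $\log\binom{\Delta^d}{t}=\Omega(td\log\Delta)$ for $t=\min\{n,k\}$, which needs $t=O(\Delta^{(1-c)d})$.
Writing all multiplicities in unary stores any dataset in $n+\Delta^d$ bits.
For $n=k=\Delta^d$ this is $2n$, whereas $nd\log\Delta=n\log n$.
For fixed $d$ and $\eps$, with $\Delta=\Theta(k^{1/d})$ and $n=2k$, it is $O(k)$, whereas $kd\log\Delta=\Theta(k\log k)$.
In the second part of Theorem~\ref{thm:main}, the side condition holds automatically with $c=1/2$ whenever $k\leq d^{d/2}$.

Second, the proof of~\cite[Lemma~4.1]{ZTHH24} needs $\eps\leq1/3$.
For $\eps=1-1/n$, the support of the dataset is a valid sketch and takes $\Delta^d$ bits, so the term $k\log\log(n/k)$ fails as $n\to\infty$.
This is the only term for which we use $\eps_0$.

\subsection{Technical Overview}
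\label{sec:overview}

All the difficulty lies in the middle term.
Consider $k=2$ and datasets of $m\approx\min\{1/\eps^2,d,n\}$ vertices of the cube $\{-1,1\}^d$.
As in~\cite{ZTHH24}, we query an antipodal pair $\{\pm\sqrt d\,\bsu\}$, where $\bsu$ is a unit vector.
The cost of a vertex $\bsx$ then decreases with $|\langle\bsx,\bsu\rangle|$.

\medskip
\noindent\textbf{Lemma~\ref{lmm:subspace}: From a common sketch to a common subspace.}
To separate datasets $\bsP$ and $\bsQ$, we need a direction $\bsu$ that correlates with $\bsP$ more than with $\bsQ$.
In~\cite{ZTHH24} the direction is a signed sum of the points of one dataset, and discrepancy theory supplies signs for which the correlation with the other dataset is small.
We take a random signed sum of the points of $\bsP$ and \emph{project it onto the orthogonal complement of the span of $\bsQ$}.
The correlation with $\bsQ$ is now exactly zero, whatever the signs are.
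The correlation with $\bsP$ remains large unless $\bsP$ lies near the span of $\bsQ$.
So all datasets with the same sketch as $\bsQ$ lie near this span.

\medskip
\noindent\textbf{Lemma~\ref{lmm:few}: Few sign vectors near a subspace.}
Regard a dataset as a single vertex of $\{-1,1\}^{md}$.
The first step confines the datasets with a given sketch to a neighborhood of a subspace of dimension at most $m^2\leq md/8$.
A Gaussian moment computation shows that this neighborhood contains a $2^{-\Omega(md)}$ fraction of the vertices.
Hence there are $2^{\Omega(md)}$ sketches.

\medskip
The projection also removes the three further arguments.
It needs no orthonormal data, so the points lie on the grid from the start.
It gives the cost of $\bsQ$ exactly, so the one-sided bound $(1-t)^{z/2}\leq1-t/2$ handles every $z\geq1$.
Finally, we bound the number of datasets per sketch and never build a pairwise separated family, so $\lfloor k/2\rfloor$ distant cubes are as easy to treat as one.

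\subsection{Other Related Work}
\label{sec:related}

\noindent\textbf{Coreset lower bounds.}
Cohen-Addad, Larsen, Saulpic and Schwiegelshohn~\cite{CLSS22} proved that coresets need $\Omega(k/\eps^2)$ points; see~\cite{HLW24,HHLX26} for sharper bounds.
They use a normalized random signed sum of points as a center, and Lemma~\ref{lmm:signs} is their device applied after a projection.
Centers orthogonal to the data appear in the coreset lower bound of Huang, Huang, Huang and Wu~\cite{HHHW23}.
These results count points, and do not apply to arbitrary data structures.

\medskip
\noindent\textbf{Space complexity.}
From~\cite{ZTHH24} we keep the antipodal queries, the use of distant copies, and the arguments for the two easy terms, the second in a shortened form.
For the related subspace sketch problem~\cite{LWW21}, Woodruff and Yasuda~\cite[Appendix~B]{WY22} tell inputs apart by a query in the kernel of one of them.
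Our query is a quantitative version of that zero test, suited to a cost that is far from zero.
Li~\cite{Li26} recently proved an $\tilde\Omega(d^2/\eps^2)$ bit lower bound for subspace sketches by a spectral construction.

\medskip
\noindent\textbf{Distance to a subspace.}
It is well known that a random sign vector is far from a fixed low-dimensional subspace; see Tao and Vu~\cite{TV06}.
Lemma~\ref{lmm:few} is a weak form of this fact.
We prove it in full, by the Gaussian linearization used by Hsu, Kakade and Zhang~\cite{HKZ12}.

\section{Preliminaries}
\label{sec:preliminary}

Vectors and datasets are set in boldface, and linear subspaces in calligraphic letters.
Norms and distances are Euclidean, $\bsv[a]$ is the $a$-th coordinate of $\bsv$, and logarithms are binary.
We use the inequality $\cosh t\leq e^{t^2/2}$ and, for a standard Gaussian $\gamma$, the identities $\E e^{t\gamma}=e^{t^2/2}$ and $\E e^{\gamma^2/4}=\sqrt2$.
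The next lemma provides our queries.

\begin{lemma}[Projected signed sum]
\label{lmm:signs}
Let $\calV$ be a proper subspace of $\R^d$ and let $\bsx_1,\ldots,\bsx_m\in\R^d$.
There is a unit vector $\bsu\perp\calV$ with
\[
\sum_{i=1}^m|\langle\bsx_i,\bsu\rangle|\ \geq\ r:=\Big(\sum_{i=1}^m\dist^2(\bsx_i,\calV)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
If $r=0$, any unit vector of $\calV^\perp$ will do.
Otherwise let $\bsx_i'$ be the projection of $\bsx_i$ onto $\calV^\perp$, and let $\bsv=\sum_i\zeta_i\bsx_i'$ for independent uniform signs $\zeta_i$.
Since $\E\|\bsv\|^2=\sum_i\|\bsx_i'\|^2=r^2$, some choice of signs gives $\|\bsv\|\geq r$.
For $\bsu=\bsv/\|\bsv\|\in\calV^\perp$ we get
$\sum_i|\langle\bsx_i,\bsu\rangle|=\sum_i|\langle\bsx_i',\bsu\rangle|\geq\langle\bsv,\bsu\rangle=\|\bsv\|\geq r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Space Lower Bounds}
\label{sec:lower}

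Fix a sketching scheme with $s$ bits.
We use only the following property of it.

\begin{lemma}[A common sketch forces similar costs]
\label{lmm:common}
If $\bsP$ and $\bsQ$ have the same sketch, then every nonempty set $\bsC$ of at most $k$ centers satisfies
$(1-\eps)\cost_z(\bsQ,\bsC)\leq(1+\eps)\cost_z(\bsP,\bsC)$.
\end{lemma}

\begin{proof}
Complete $\bsC$ to $k$ centers by adding points so far from the grid that neither cost changes.
The decoder's answer to this query lies between the two sides.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:main_proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (first part)]
Let $t=\min\{n,k\}$, and assume $t\leq\Delta^d$.
If $\bsP$ and $\bsQ$ are different $t$-element subsets of the grid, then $\bsC=\bsP$ gives $\cost_z(\bsP,\bsC)=0<\cost_z(\bsQ,\bsC)$.
By Lemma~\ref{lmm:common} their sketches differ, so
\begin{equation}
\label{eq:support}
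s\geq\log\binom{\Delta^d}{t}\geq t\log\frac{\Delta^d}{t}.
\end{equation}
This proves the first part.
If $t\leq\Delta^{(1-c)d}$, the right side is at least $ctd\log\Delta$, which gives the last sentence of the theorem.
\end{proof}

From now on let $n>k\geq2$ and $\Delta\geq8k^{1/d}\sqrt d$.
Put
\[
\ell=\Big\lfloor\frac k2\Big\rfloor,\qquad
m=\Big\lfloor\min\Big\{\frac1{64\eps^2},\,\frac d8,\,\frac nk\Big\}\Big\rfloor,\qquad
D=\ell md .
\]
Let $L=\lceil4\sqrt d\rceil\leq5\sqrt d$ and $b=\lceil k^{1/d}\rceil$.
Choose distinct points $\bso_1,\ldots,\bso_\ell$ among the $b^d\geq k$ points of $\{2,2+L,\ldots,2+(b-1)L\}^d$.
They are at least $4\sqrt d$ apart.
Each cube $\bso_j+\{-1,1\}^d$ lies in $[\Delta]^d$, because $3+(b-1)L\leq3+5k^{1/d}\sqrt d\leq\Delta$.

Write a vector $\bsX\in\R^D$ as a list $(\bsx_{j,i})_{j\in[\ell],\,i\in[m]}$ of vectors in $\R^d$.
Every $\bsX\in\{-1,1\}^D$ defines a dataset of $\ell m\leq n$ grid points,
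\[
\bsP_{\bsX}:=\{\bso_j+\bsx_{j,i}\ :\ j\in[\ell],\ i\in[m]\}.
\]
The following two lemmas are proved in Sections~\ref{sec:subspace} and~\ref{sec:few}.

\begin{lemma}[Common sketch to common subspace]
\label{lmm:subspace}
Assume $m\geq1$.
For every $\bsY\in\{-1,1\}^D$ there is a subspace $\calW\subseteq\R^D$ with $\dim\calW\leq D/8$ such that $\dist^2(\bsX,\calW)\leq D/2$ whenever $\bsP_{\bsX}$ has the same sketch as $\bsP_{\bsY}$.
\end{lemma}

\begin{lemma}[Few sign vectors near a subspace]
\label{lmm:few}
If $\calW\subseteq\R^D$ is a subspace with $\dim\calW\leq D/8$, then at most a $2^{-D/16}$ fraction of the vectors $\bsX\in\{-1,1\}^D$ satisfy $\dist^2(\bsX,\calW)\leq D/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (second part)]
It suffices to bound each of the three terms by $O(s)$.
For the first term, Inequality~\eqref{eq:support} gives
\begin{equation}
\label{eq:first}
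s\geq k\log\frac{\Delta^d}{k}\geq kd .
\end{equation}

For the second term, let $M=\min\{1/\eps^2,d,n/k\}$.
If $m=0$, then $M<64$, and \eqref{eq:first} gives $kdM\leq64s$.
If $m\geq1$, then by Lemmas~\ref{lmm:subspace} and~\ref{lmm:few} any one string is the sketch of $\bsP_{\bsX}$ for at most a $2^{-D/16}$ fraction of all $\bsX\in\{-1,1\}^D$.
Hence $2^s\cdot2^{-D/16}\geq1$.
As $\ell\geq k/3$ and $m\geq M/128$, we conclude that
\[
s\geq\frac{\ell md}{16}=\Omega(kdM).
\]

For the third term, let $B=\lceil2/(1-\eps_0)\rceil$ and $T=\lfloor\log_B(n/k)\rfloor$.
Fix distinct grid points $\bsp_1,\ldots,\bsp_k$, and give each a multiplicity from $\{1,B,\ldots,B^T\}$.
This produces $(T+1)^k$ datasets of at most $n$ points.
Take two of them that differ at $\bsp_j$, and query $\bsC=\{\bsp_i:i\neq j\}$, which is nonempty since $k\geq2$.
Only the copies of $\bsp_j$ contribute, so the two costs are positive and differ by a factor of at least $B>\frac{1+\eps}{1-\eps}$.
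By Lemma~\ref{lmm:common} all these datasets have different sketches, and
\[
s\geq k\log(T+1)\geq k\log\log\frac nk-k\log\log B .
\]
Since $k\leq s$ by \eqref{eq:first}, it follows that $k\log\log(n/k)\leq(1+\log\log B)\,s$.
\end{proof}

\subsection{Proof of Lemma~\ref{lmm:subspace}: Common Sketch to Common Subspace}
\label{sec:subspace}

\begin{proof}[Proof of Lemma~\ref{lmm:subspace}]
Write $\bsY=(\bsy_{j,i})$, and define
\[
\calV_j:=\operatorname{span}\{\bsy_{j,1},\ldots,\bsy_{j,m}\},\qquad
\calW:=\{(\bsv_{j,i})\in\R^D\ :\ \bsv_{j,i}\in\calV_j\text{ for all }j,i\}.
\]
Then $\dim\calV_j\leq m\leq d/8$, and so $\dim\calW\leq\ell m\cdot d/8=D/8$.

Suppose that $\bsP_{\bsX}$ has the same sketch as $\bsP_{\bsY}$.
Set $r_j=\big(\sum_i\dist^2(\bsx_{j,i},\calV_j)\big)^{1/2}$, so that
\[
\dist^2(\bsX,\calW)=\sum_{j=1}^{\ell}r_j^2\qquad\text{and}\qquad r_j\leq\sqrt{md}.
\]
Lemma~\ref{lmm:signs} gives unit vectors $\bsu_j\perp\calV_j$ with $\sum_i|\langle\bsx_{j,i},\bsu_j\rangle|\geq r_j$.
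We query the $2\ell\leq k$ centers
\[
\bsC:=\{\bso_j\pm\sqrt d\,\bsu_j\ :\ j\in[\ell]\}.
\]

Let $\bsx\in\{-1,1\}^d$ and $t=|\langle\bsx,\bsu_j\rangle|/\sqrt d\in[0,1]$.
The squared distance from $\bso_j+\bsx$ to the nearer of the centers $\bso_j\pm\sqrt d\,\bsu_j$ is $2d(1-t)\leq2d$.
Every other center is at distance at least $4\sqrt d-2\sqrt d>\sqrt{2d}$.
Thus the point $\bso_j+\bsx$ costs exactly $(2d)^{z/2}(1-t)^{z/2}$.
Every point of $\bsP_{\bsY}$ has $t=0$.
For the points of $\bsP_{\bsX}$ we use $(1-t)^{z/2}\leq(1-t)^{1/2}\leq1-t/2$.
This gives
\[
\cost_z(\bsP_{\bsY},\bsC)=(2d)^{z/2}\,\ell m,\qquad
\cost_z(\bsP_{\bsX},\bsC)\leq(2d)^{z/2}\Big(\ell m-\frac1{2\sqrt d}\sum_{j=1}^{\ell}r_j\Big).
\]
By Lemma~\ref{lmm:common}, the second cost is at least $\frac{1-\eps}{1+\eps}\geq1-2\eps$ times the first.
Therefore $\sum_jr_j\leq4\eps\ell m\sqrt d$, and since $m\leq1/(64\eps^2)$,
\[
\dist^2(\bsX,\calW)=\sum_{j=1}^{\ell}r_j^2\leq\sqrt{md}\cdot4\eps\ell m\sqrt d=4\eps\sqrt m\cdot D\leq\frac D2 .\qedhere
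\]
\end{proof}

\subsection{Proof of Lemma~\ref{lmm:few}: Few Sign Vectors Near a Subspace}
\label{sec:few}

\begin{proof}[Proof of Lemma~\ref{lmm:few}]
Let $\bsPi$ be the orthogonal projection onto $\calW$.
Let $\bsX$ be uniform in $\{-1,1\}^D$, and let $\bsg$ be an independent standard Gaussian vector in $\calW$.
For fixed $\bsX$, the variable $\langle\bsX,\bsg\rangle$ is a centered Gaussian of variance $\|\bsPi\bsX\|^2$.
Exchanging the two expectations,
\[
\E_{\bsX}\,e^{\|\bsPi\bsX\|^2/4}
=\E_{\bsX}\E_{\bsg}\,e^{\langle\bsX,\bsg\rangle/\sqrt2}
=\E_{\bsg}\prod_{a=1}^D\cosh\frac{\bsg[a]}{\sqrt2}
\leq\E_{\bsg}\,e^{\|\bsg\|^2/4}
=2^{(\dim\calW)/2}\leq2^{D/16}.
\]
Since $\|\bsX\|^2=D$, the event $\dist^2(\bsX,\calW)\leq D/2$ is the event $\|\bsPi\bsX\|^2\geq D/2$.
By Markov's inequality its probability is at most $2^{D/16}e^{-D/8}\leq2^{-D/16}$.
\end{proof}

\section{Conclusions and Future Work}

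The space lower bound for Euclidean \kzC\ follows from one projection, one choice of random signs and one Gaussian integral.
The resulting main term loses no factor of $\log d$, and its constant does not depend on $z$.

The proof needs the points in each cube to span a proper subspace, and so it cannot use more than $d$ points per cube.
It would be interesting to find an equally short argument for $d\ll1/\eps^2$, where the methods of~\cite{Li26} may be relevant.
The question from~\cite{ZTHH24} of whether coresets are optimal sketches for large $k$ is not addressed here.

\begin{thebibliography}{99}
\small

\bibitem{AEK06}
P.-A. Absil, A. Edelman, and P. Koev.
On the largest principal angle between random subspaces.
\emph{Linear Algebra and its Applications}, 414(1):288--294, 2006.

\bibitem{CLSS22}
V. Cohen-Addad, K. G. Larsen, D. Saulpic, and C. Schwiegelshohn.
Towards optimal lower bounds for $k$-median and $k$-means coresets.
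In \emph{STOC}, 2022. arXiv:2202.12793.

\bibitem{HM04}
S. Har-Peled and S. Mazumdar.
On coresets for $k$-means and $k$-median clustering.
In \emph{STOC}, 2004.

\bibitem{HKZ12}
D. Hsu, S. M. Kakade, and T. Zhang.
A tail inequality for quadratic forms of subgaussian random vectors.
\emph{Electronic Communications in Probability}, 17, 2012. arXiv:1110.2842.

\bibitem{HHLX26}
J. Hu, L. Huang, J. Li, and B. Xu.
Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics.
arXiv:2610.34373, 2026.

\bibitem{HHHW23}
L. Huang, R. Huang, Z. Huang, and X. Wu.
On coresets for clustering in small dimensional Euclidean spaces.
In \emph{ICML}, 2023. arXiv:2302.13737.

\bibitem{HLW24}
L. Huang, J. Li, and X. Wu.
On optimal coreset construction for Euclidean $(k,z)$-clustering.
In \emph{STOC}, 2024.

\bibitem{Kleitman66}
D. J. Kleitman.
On a combinatorial conjecture of Erd\H{o}s.
\emph{Journal of Combinatorial Theory}, 1(2):209--214, 1966.

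\bibitem{Li26}
Y. Li.
A near-optimal lower bound for $\ell_p$-subspace embeddings, $1\leq p<2$.
arXiv:2608.14201, 2026.

\bibitem{LWW21}
Y. Li, R. Wang, and D. P. Woodruff.
Tight bounds for the subspace sketch problem with applications.
\emph{SIAM Journal on Computing}, 50(4), 2021. arXiv:1904.05543.

\bibitem{Spencer85}
J. Spencer.
Six standard deviations suffice.
\emph{Transactions of the American Mathematical Society}, 289(2):679--706, 1985.

\bibitem{TV06}
T. Tao and V. Vu.
On random $\pm1$ matrices: singularity and determinant.
\emph{Random Structures \& Algorithms}, 28(1):1--23, 2006.

\bibitem{WWXZ26}
L. Wang, D. P. Woodruff, S. Xie, and S. Zhou.
Space-optimal streaming algorithms via efficient encodings.
arXiv:2611.40650, 2026.

\bibitem{WY22}
D. P. Woodruff and T. Yasuda.
High-dimensional geometric streaming in polynomial space.
In \emph{FOCS}, 2022. arXiv:2204.03790.

\bibitem{ZTHH24}
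X. Zhu, Y. Tian, L. Huang, and Z. Huang.
Space complexity of Euclidean clustering.
In \emph{SoCG}, LIPIcs 293, pages 82:1--82:16, 2024.
Statement numbers refer to the full version, arXiv:2403.02971.

\end{thebibliography}

\end{document}
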